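\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{numb}[theorem]{}
\numberwithin{equation}{section}

\title{\bf SHARP DECOMPOSITION THEOREMS FOR DIMENSION DROP ALGEBRAS IN ALL DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}
Jiang, Li and Wang decomposed homomorphisms from the dimension drop algebra $I_k$ to $PM_\bullet(C(X))P$, for $\dim X\le2$, into two end point evaluations of small rank and a homomorphism of $M_k(C[0,1])$. We prove such a theorem in every finite dimension $d$, under the necessary condition that the induced map on $K_1$ is zero. Both the number of eigenvalues required near the end points and the bound on the ranks are optimal for all $k$ and $d$. A second theorem allows any map on $K_1$ and leaves a remainder whose rank has the optimal order $d+k\sqrt d$.

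\medskip
{\bf Keywords:} $C^*$-algebra, dimension drop algebra, decomposition theorem, spectral section, Chern class

{\bf AMS subject classification}: Primary: 46L35, 46L80.

\section{Introduction}

Classification proofs for inductive limit $C^*$-algebras often approximate a homomorphism between building blocks by the sum of a small part and a large part which factors through an interval algebra. For simple $AH$ algebras this was done by Gong \cite{G}. For $AH$ algebras with the ideal property \cite{GJL}, the building blocks also include Elliott's dimension drop algebras
$$I_k=\{f\in M_k(C[0,1]):\ f(0),f(1)\in\C1_k\}.$$

Let $\phi:I_k\to PM_\bullet(C(X))P$ be a unital homomorphism, and let $h$ be the image of the function $t\mapsto t1_k$. Jiang, Li and Wang \cite[Theorem 3.1]{JLW} assume that $\dim X\le2$ and that each $h(x)$ has at least $k$ eigenvalues near $0$ and at least $k$ near $1$. They show that $\phi$ is then close to a homomorphism
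$$f\mapsto f(\underline0)Q_0+f(\underline1)Q_1+\psi_1(f),$$
where $f(\underline0),f(\underline1)$ are the scalar end point values, $\psi_1$ is defined on all of $M_k(C[0,1])$, and $\rank Q_i\le k$. They work simplex by simplex, and finish with a winding number argument on the disk. We know of no version of their theorem in higher dimensions.

For spaces of dimension at most $d$ we obtain two results.

1. The case $K_1(\phi)=0$. This condition is necessary for a decomposition as above, and is automatic if $d\le2$. The decomposition exists, with $\rank Q_i\le\lfloor d/2\rfloor+k-1$, as soon as each $h(x)$ has at least
$$N(k,d)=\begin{cases}1,&d=2,\\ k+2,&d=4,\\ (k+1)\lfloor d/2\rfloor,&\text{otherwise}\end{cases}$$
eigenvalues near each end point (Theorem \ref{main}). Neither number can be lowered (Theorem \ref{sharp}). In particular, one eigenvalue is enough in the theorem of \cite{JLW}, whereas that theorem fails in dimension three even when $K^1(X)=0$. The existence result extends to generalized dimension drop algebras (Corollary \ref{general}).

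2. The general case. If the spectrum is well distributed over $[0,1]$, then $\phi$ is close to a sum $\phi_0\oplus\psi_1$, with $\psi_1$ as above and $\rank\phi_0(1)\le2d+2k(\sqrt d+1)$ (Theorem \ref{second}). This bound depends neither on the accuracy of the approximation nor on $\rank P$. For $d\ge3$ it is optimal up to an absolute constant factor (Theorem \ref{lower}). We do not determine that factor, nor the best spectral hypothesis in this second result.

Our method combines two known tools. One is the construction of spectral sections, due to Melrose and Piazza \cite[Propositions 1 and 2]{MP} (see also \cite{Pr}), which solves the problem after stabilization. The other is Phillips' extension theorem for partial isometries \cite{Ph}, which we apply to nested spectral subbundles, much as Toms does in \cite{T}, to remove the stabilization. The role of $I_k$ in $K$-theory with coefficients was studied by Dadarlat and Loring \cite{DL}. For homogeneous domain algebras, sharp rank obstructions of a different kind were found by Hirshberg and Phillips \cite{HP}. Homomorphisms from $C(X)$ to $M_l(I_k)$, the subject of \cite[Section 4]{JLW}, are not considered here.

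\section{Notation and terminology}

\begin{numb}
Throughout, $k\ge2$ and $d\ge0$ are integers, and $X$ is a compact Hausdorff space of covering dimension at most $d$. Put
$$m=\lfloor d/2\rfloor,\qquad m'=\begin{cases}m-1,&d\in\{2,4\},\\ m,&\text{otherwise,}\end{cases}\qquad N=N(k,d)=m+km'.$$
A bundle is a Hermitian complex vector bundle. Its rank is locally constant, and inequalities between ranks are meant pointwise. If $H$ is the range of a projection $P\in M_\bullet(C(X))$, we write $\End(H)=PM_\bullet(C(X))P$. Subbundles are identified with their projections. An isometry between bundles is continuous and fibrewise linear, and need not be onto.
\end{numb}

\begin{numb}\label{cuts}
Let $b\in\End(E)$ be positive. We denote by $E_x(S)$ the sum of the eigenspaces of $b(x)$ for the eigenvalues in $S$, and put $E_x(t)=E_x(\{t\})$. A {\bf system of cuts} for $b$ consists of numbers $0<a_1\le\dots\le a_p$ and a closed cover $X_1,\dots,X_p$ of $X$ such that $a_i$ is not an eigenvalue of $b(x)$ for $x\in X_i$. Then $E([0,a_i))$ is a bundle over $X_i$.

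Let $\eta>0$. If $\dim E_x([0,\eta))\ge n$ for all $x$, there is a system of cuts with $a_p<\eta$ and $\rank E([0,a_i))\ge n$ over $X_i$. Indeed, given $x$, choose $a\in(0,\eta)$ above all eigenvalues of $b(x)$ that are less than $\eta$. This choice works on a closed neighbourhood of $x$, and $X$ is compact.
\end{numb}

\begin{numb}
Write $e_\mu$ for the standard basis of $\C^k$ and $e_{\mu\nu}$ for the matrix units of $M_k$. We identify $C[0,1]$ with the centre of $I_k$, and define $\bt,\bu\in I_k$ by
$$\bt(t)=t1_k,\qquad \bu(t)=\operatorname{diag}(e^{2\pi it},1,\dots,1).$$
The class $[\bu]$ generates $K_1(I_k)=\Z/k$. For $f\in I_k$ put
$$\omega_f(\eta)=\max\{\|f(s)-f(t)\|:|s-t|\le\eta\}.$$

Given a unital homomorphism $\phi:I_k\to\End(H)$, the spaces $H_x(S)$ always refer to $h=\phi(\bt)$. Thus $\dim H_x(S)$ is the number $\sharp(Sp\phi'_x\cap S)$ of \cite{JLW}. On $H_x(0)$ and $H_x(1)$ the operator $\phi(f)(x)$ is the scalar $f(\underline0)$, respectively $f(\underline1)$. For $0<t<1$ the space $H_x(t)$ has a unital action of $M_k$, called the {\bf canonical action}, under which $\phi(f)(x)$ acts as $f(t)$. For $S\subset(0,1)$ put $V_x(S)=e_{11}H_x(S)$. Then $\dim H_x(S)=k\dim V_x(S)$, and $V_x(t)$ is the eigenspace of $\phi(\bu)(x)$ for $e^{2\pi it}$.
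\end{numb}

\begin{definition}
A unital homomorphism $\psi:I_k\to\End(H)$ is {\bf decomposable} if there are an orthogonal splitting $H=Q_0\oplus Q_1\oplus P_1$ and a unital homomorphism $\psi_1:M_k(C[0,1])\to\End(P_1)$ with
\begin{equation}\label{dec}
\psi(f)=f(\underline0)Q_0+f(\underline1)Q_1+\psi_1(f),\qquad f\in I_k.
\end{equation}
\end{definition}

\begin{numb}\label{facts}
We use the following known results.

(a) \cite[Proposition 4.2(1)]{Ph} If $G,W$ are bundles over $X$ with $\rank W\ge\rank G+m$, and $Y\subset X$ is closed (possibly empty), then every isometry $G|_Y\to W|_Y$ extends to an isometry $G\to W$.

(b) For $n\ge d$, every map from a closed subset of $X$ to $S^n$ extends to $X$ (Alexandroff's theorem, see \cite{E}). Applied cell by cell, this shows that a map from $X$ to a finite CW complex is homotopic to a map into the $d$-skeleton.

(c) \cite[Chapter IV]{SE} The group $U(n)$ is a CW complex with one cell for each sequence $n\ge i_1>\dots>i_l\ge1$, $l\ge0$. This cell has dimension $\sum_j(2i_j-1)\ge l^2$, and consists of products of $l$ unitaries each of which fixes a hyperplane pointwise. The group $SU(n)$ has a CW structure whose $2$-skeleton is a point.

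(d) (Bott, see \cite{Hu}.) For $m\ge1$, $\widetilde K^0(S^{2m})$ is infinite cyclic, with a generator $\beta$ such that $c_m(\beta)$ is $(m-1)!$ times a generator of $H^{2m}(S^{2m};\Z)$. Hence a bundle over $S^{2m}$ with nonzero reduced class has rank at least $m$. By (a), there are bundles with reduced class $\beta$ of every rank $\ge m$.
\end{numb}

\begin{numb}\label{K1}
If $\psi$ is decomposable, then $[\psi(\bu)]=0$, because $K_1(M_k(C[0,1]))=0$. If in addition $\|\phi(\bu)-\psi(\bu)\|<2$, it follows that $K_1(\phi)=0$.

Suppose that $w:X\to U(n)$ has torsion class in $K^1(X)$. The group $[X,\T]$ is torsion free, so $\det w$ is null-homotopic and $w$ can be deformed into $SU(n)$. If $d\le2$, then $w$ is null-homotopic by \ref{facts}(b),(c). So $K_1(\phi)=0$ for every $\phi$ when $d\le2$.
\end{numb}

\section{Decomposition Theorem I}

Here is our main result.

\begin{theorem}\label{main}
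Given a finite set $F\subset I_k$ and $\varepsilon>0$, choose $\eta\in(0,\frac14)$ with $\omega_f(\eta)<\varepsilon$ for $f\in F$. Let $\dim X\le d$, and let $\phi:I_k\to PM_\bullet(C(X))P=\End(H)$ be a unital homomorphism such that $K_1(\phi)=0$ and
$$\dim H_x([0,\eta))\ge N(k,d),\qquad \dim H_x((1-\eta,1])\ge N(k,d)\qquad(x\in X).$$
Then there is a homomorphism $\psi$ of the form \eqref{dec} such that

(1) $\|\phi(f)-\psi(f)\|<\varepsilon$ for all $f\in F$;

(2) $Q_0$ and $Q_1$ have rank at most $\lfloor d/2\rfloor+k-1$.

\noindent In fact one can take $\psi(f)=\phi(f\circ\gamma)$, where $\gamma$ is $0$ on $[0,\eta]$, the identity on $[2\eta,1-2\eta]$, $1$ on $[1-\eta,1]$, and linear on the two remaining intervals.
\end{theorem}

The proof occupies \ref{log}--\ref{endproof}. We begin by giving a null-homotopic unitary a logarithm on another bundle, without changing its eigenspaces away from $1$. The projections $S_\pm$ below come from the spectral section construction of \cite{MP}.

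\begin{lemma}\label{log}
Let $u\in\End(H)$ be a unitary with $[u]=0$ in $K^1(X)$. There are a bundle $E$ over $X$, an element $b\in\End(E)$ with $0\le b\le1$, and linear maps $z_x:E_x\to H_x$ such that

(a) $z_x$ vanishes on $E_x(\{0,1\})$, and maps $E_x(t)$ unitarily onto $\ker(u(x)-e^{2\pi it})$ for $0<t<1$;

(b) $x\mapsto z_xg(b(x))$ is continuous for each $g\in C_0(0,1)$.
\end{lemma}

\begin{proof}
Adding an identity operator to $u$ does not change the eigenspaces in (a). So we may assume that $H=X\times\C^n$ and $u=e^{ih_1}\cdots e^{ih_l}$ with $h_j\in M_n(C(X))$ self-adjoint. Put $w_x(s)=e^{ish_1(x)}\cdots e^{ish_l(x)}$. On $L^2([0,1],\C^n)$, let $D=\frac1{2\pi i}\frac d{ds}$ with periodic boundary conditions, and let
$$D_x=D+A_x,\qquad A_x=\frac1{2\pi i}w_x^*w_x'.$$
The multiplication operators $A_x$ are bounded, self-adjoint and norm continuous in $x$. Hence $D_x$ is self-adjoint with compact resolvent. The equation $D_x\xi=t\xi$ says that $w_x(s)\xi(s)=e^{2\pi its}\xi(0)$, and the condition $\xi(1)=\xi(0)$ then says that $u(x)\xi(0)=e^{2\pi it}\xi(0)$. Therefore
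\begin{equation}\label{ev}
\mathrm{ev}_0:\ker(D_x-t)\to\ker(u(x)-e^{2\pi it}),\qquad\xi\mapsto\xi(0),
\end{equation}
is unitary.

For bounded self-adjoint $A,A'$, the formula $\arctan\lambda=\int_1^\infty\operatorname{Re}(\lambda+is)^{-1}ds$ gives
$$\arctan(D+A)-\arctan(D+A')=\operatorname{Re}\int_1^\infty(D+A+is)^{-1}(A'-A)(D+A'+is)^{-1}ds.$$
This operator is compact and has norm at most $\|A-A'\|$. By polynomial approximation, for each $g\in C[-\infty,\infty]$ the operator $g(D_x)-g(D)$ is compact and norm continuous in $x$.

Choose continuous functions $g_\pm$ such that $g_-$ is $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$, while $g_+$ is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $\Pi_-,\Pi_+$ be the spectral projections of $D$ for $(-\infty,-\lambda]$ and $[\lambda,\infty)$, where $\lambda\ge2$. They tend strongly to $0$ as $\lambda\to\infty$. Since $X$ is compact, we can fix $\lambda$ so that
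$$\|g_\pm(D_x)\Pi_\pm-\Pi_\pm\|=\|(g_\pm(D_x)-g_\pm(D))\Pi_\pm\|<\tfrac12\qquad(x\in X).$$
The range projection of $v=g_\pm(D_x)\Pi_\pm$ is then $S_\pm(x)=v(v^*v)^{-1}v^*$, the inverse being taken in the corner of $\Pi_\pm$. It is norm continuous in $x$, and $S_\pm(x)-\Pi_\pm$ is compact. Moreover, $S_-(x)$ and $S_+(x)$ lie under the spectral projections of $D_x$ for $(-\infty,0)$ and $(1,\infty)$, respectively. So $1-S_-(x)-S_+(x)$ is a norm continuous family of finite rank projections. Let $E$ be the bundle of their ranges.

Put $\chi(t)=\min(1,\max(0,t))$. The operator $\chi(D_x)$ is $0$ on the range of $S_-(x)$ and $1$ on the range of $S_+(x)$. It therefore restricts to an operator $b(x)$ on $E_x$, and $E_x(t)=\ker(D_x-t)$ for $0<t<1$. Define $z_x$ by \eqref{ev} on these spaces and by $0$ on $E_x(\{0,1\})$. This gives (a). For $g\in C_0(0,1)$, extended by zero, $z_xg(b(x))$ is the restriction to $E_x$ of
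$$\mathrm{ev}_0\,g(D_x)=\big[\mathrm{ev}_0(D+i)^{-1}\big]\big[(D_x+i)g(D_x)-A_xg(D_x)\big].$$
The first factor is bounded and the second is norm continuous. This gives (b).
\end{proof}

\begin{lemma}\label{nested}
Let $(a_i,X_i)_{i\le p}$ be a system of cuts for a positive $b\in\End(E)$, and put $L_i=E([0,a_i))$ over $X_i$. Let $G$ be a bundle over $X$ and let $Y\subset X$ be closed. Suppose that $\rank L_i\ge\rank G+m$ on $X_i\setminus Y$ for each $i$. Then an isometry $G|_Y\to E|_Y$ with range in $L_i$ over each $Y\cap X_i$ extends to an isometry $G\to E$ with range in $L_i$ over each $X_i$.

In particular, if $\dim E_x([0,\eta))\ge\rank G+m$ for all $x$, there is an isometry $G\to E$ with range in $E_x([0,\eta))$ at each $x$.
\end{lemma}

\begin{proof}
Suppose that the isometry has been defined over $Y'=Y\cup X_1\cup\dots\cup X_{i-1}$, with range in $L_j$ over $Y'\cap X_j$ for all $j$. Let $X_i'\subset X_i$ be the closed set where $\rank L_i\ge\rank G+m$. It contains $X_i\setminus Y$. By \ref{facts}(a) we can extend the isometry from $Y'\cap X_i'$ to $X_i'$, with range in $L_i$. A new point can lie in $X_j$ only for $j\ge i$, and there $L_i\subset L_j$. So the induction continues. The last assertion follows from \ref{cuts}, with $Y=\emptyset$.
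\end{proof}

The next lemma treats one end point. Operators on a subspace of $H_x$ are extended by zero on its orthogonal complement.

\begin{lemma}\label{oneend}
Let $0<\eta<1$, and let $\phi:I_k\to\End(H)$ be a unital homomorphism with $K_1(\phi)=0$ and $\dim H_x([0,\eta))\ge N$ for all $x$. There are a subbundle $Q\subset H$ of rank at most $m+k-1$, with $Q_x\subset H_x([0,\eta))$, and unital representations $\rho_x$ of $M_k$ on $H_x([0,1))\ominus Q_x$, such that

(a) $\rho_x$ restricts to the canonical action on $H_x([\eta,1))$;

(b) $x\mapsto\rho_x(y)g(h(x))$ is continuous for all $y\in M_k$ and $g\in C_0[0,1)$.
\end{lemma}

We prove it in \ref{step1}--\ref{step3}.

\begin{numb}\label{step1}
Apply Lemma \ref{log} to $\phi(\bu)$ to obtain $E,b,z$. By \ref{cuts}, choose a system of cuts $(a_i,X_i)_{i\le p}$ for $h$, with $a_p<\eta$, such that the bundle $W_i=H([0,a_i))$ over $X_i$ has rank at least $N$. Since $b(x)$ and $h(x)$ have the same set of eigenvalues in $(0,1)$, this is also a system of cuts for $b$. Put $L_i=E([0,a_i))$ over $X_i$.

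For $0<t<1$ we have $\dim H_x(t)=k\dim E_x(t)$. So the integer
$$\kappa(x)=\dim H_x(0)-k\dim E_x(0)$$
equals $\rank W_i-k\rank L_i$ on $X_i$. It is continuous on each member of a finite closed cover, and hence on $X$. Splitting $X$ into finitely many clopen sets, we assume that $\kappa$ is constant. Let $r$ be the integer with
$$m\le r\le m+k-1,\qquad r\equiv\kappa\pmod k.$$
Adding to $E$ a trivial line bundle on which $b=0$ lowers $\kappa$ by $k$. We may therefore assume that $s=(r-\kappa)/k$ is at least $2$. On $X_i$ put
$$n_i=\rank L_i-s=\frac{\rank W_i-r}{k}.$$
This is an integer, and $n_i\ge(N-r)/k>m'-1$. Thus $n_i\ge m'$.
\end{numb}

\begin{numb}\label{step2}
We claim that $E$ has a subbundle $G$ of rank $s$ which lies in $L_i$ over each $X_i$. If $m'=m$, apply Lemma \ref{nested} to the trivial bundle of rank $s$, with $Y=\emptyset$.

Now let $d\in\{2,4\}$, so that $m'=m-1$. Consider the closed set
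$$Y=\bigcup_i\{x\in X_i:n_i(x)=m-1\}.$$
At any point the fibres of the $L_i$ are nested, and have dimension at least $s+m-1$. So the fibres of this minimal dimension glue to a bundle $L$ over $Y$, and $L\subset L_i$ over each $Y\cap X_i$.

If $d=2$, put $G'=L$. If $d=4$, use \ref{facts}(a) and $s\ge2$ to embed the line bundle $\det L$ in $L$, and let $G'$ be the orthogonal complement; then $\det G'$ is trivial. In both cases $\rank G'=s$. By \ref{facts}(a), $G'\cong\C^{s-m}\oplus G''$ with $\rank G''=m$. For $d=2$, $G''$ is a complex line bundle. For $d=4$, its structure group reduces to $SU(2)=Sp(1)$, so it is a quaternionic line bundle. Accordingly $G''$ is pulled back from some $\C P^n$ or $\mathbb HP^n$. The $d$-skeleton of this space is $S^d$. By \ref{facts}(b), $G''$ is pulled back along a map $Y\to S^d$, and this map extends to $X$.

Thus $G'$ extends to a bundle $G$ over $X$. Since $n_i\ge m$ on $X_i\setminus Y$, Lemma \ref{nested} extends the inclusion $G'\subset L$ to the required embedding of $G$.
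\end{numb}

\begin{numb}\label{step3}
Define unitaries
$$Z_x:E_x((0,1))\otimes\C^k\to H_x((0,1)),\qquad \xi\otimes e_\mu\mapsto e_{\mu1}z_x\xi.$$
They map $E_x(t)\otimes\C^k$ onto $H_x(t)$, and carry the action of $1\otimes M_k$ to the canonical action. Take $g\in C_0(0,1)$ equal to $1$ on $[a_1,a_p]$. On $E_x([a_1,a_p])\otimes\C^k$, $Z_x$ agrees with the continuous bundle map $\xi\otimes e_\mu\mapsto\phi(ge_{\mu1})zg(b)\xi$.

Put $L_i'=L_i\ominus G$. Then $\rank W_i-k\rank L_i'=r\ge m$. For $i<j$ we have, over $X_i\cap X_j$,
$$L_j'=L_i'\oplus E((a_i,a_j)),\qquad W_j=W_i\oplus H((a_i,a_j)).$$
We construct isometries $T_j:L_j'\otimes\C^k\to W_j$ over $X_j$ such that
\begin{equation}\label{glue}
T_j=T_i\oplus Z\quad\text{over }X_i\cap X_j\quad(i<j).
\end{equation}
Given $T_1,\dots,T_{j-1}$, formula \eqref{glue} prescribes $T_j$ continuously on each closed set $X_i\cap X_j$, $i<j$. The prescriptions agree on overlaps, by \eqref{glue} for smaller indices. Now \ref{facts}(a) extends $T_j$ to $X_j$.

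For $x\in X_i$, let $Q_x$ be the orthogonal complement of the range of $T_i(x)$ in $(W_i)_x$. Let $\rho_x(y)$ act as $T_i(1\otimes y)T_i^*$ on that range, and canonically on $H_x((a_i,1))$. By \eqref{glue}, neither definition depends on $i$. So $Q$ is a bundle of rank $r$, and (a) holds. Given $g\in C_0[0,1)$, choose $\tilde g\in C_0(0,1)$ equal to $g$ on $[a_1,1)$. Over $X_i$,
$$\rho(y)g(h)=T_i(1\otimes y)T_i^*g(h)+\phi(\tilde gy)(1-W_i),$$
which is continuous. This proves (b), and Lemma \ref{oneend}.\qed
\end{numb}

\begin{numb}\label{endproof}
\textbf{Proof of Theorem \ref{main}.}
Put $\psi(f)=\phi(f\circ\gamma)$. Since $|\gamma(t)-t|\le\eta$, condition (1) holds. Let $Q_0,\rho^0$ be given by Lemma \ref{oneend}. Let $Q_1,\rho^1$ be given by the same lemma after the reflection $t\mapsto1-t$. Then (2) holds. By \ref{oneend}(b),
$$\rho(y)=\rho^0(y)(1-\gamma(h))+\rho^1(y)\gamma(h)$$
belongs to $\End(H)$ for each $y\in M_k$. Consider the splitting
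$$H_x=H_x([0,\eta))\oplus H_x([\eta,1-\eta])\oplus H_x((1-\eta,1]).$$
By \ref{oneend}(a), each summand is invariant under $\rho^0_x$ and $\rho^1_x$. On the first summand $\gamma(h)=0$ and $\rho=\rho^0$. On the second, $\rho$ is the canonical action. On the third, $\gamma(h)=1$ and $\rho=\rho^1$. Hence $\rho$ is a homomorphism commuting with $\gamma(h)$, and $P_1=\rho(1)$ equals $P-Q_0-Q_1$. Define $\psi_1:M_k(C[0,1])\to\End(P_1)$ by
$$\psi_1(gy)=g(\gamma(h))\rho(y),\qquad g\in C[0,1],\ y\in M_k.$$
Both sides of \eqref{dec} are the scalar $f(\underline0)$ on the first summand and the scalar $f(\underline1)$ on the third. Both act as $f(\gamma(t))$ on $H_x(t)$ for $\eta\le t\le1-\eta$. So \eqref{dec} holds.\qed
\end{numb}

\begin{remark}
For $d\le1$ the theorem applies to every $\phi$. For any $d$, it shows, together with \ref{K1}, that $K_1(\phi)=0$ if and only if $f\mapsto\phi(f)\oplus f(\underline0)1_N\oplus f(\underline1)1_N$ is a pointwise limit of decomposable homomorphisms.
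\end{remark}

\begin{corollary}\label{general}
For $i=0,1$, let $B_i\cong M_{l_i}$ be a subalgebra of $M_n$ containing $1_n$, with $k_i=n/l_i\ge2$. Put
$$A=\{f\in M_n(C[0,1]):f(0)\in B_0,\ f(1)\in B_1\}.$$
Let $0<\eta<\frac14$, and let $\gamma$ be as in Theorem \ref{main}. Let $\phi:A\to\End(H)$ be a unital homomorphism with $K_1(\phi)=0$. Suppose that each $\phi(\bt)(x)$ has at least $l_iN(k_i,d)$ eigenvalues at distance less than $\eta$ from $i$, for $i=0,1$. Then
$$\phi(f\circ\gamma)=\alpha_0(f(0))+\alpha_1(f(1))+\psi_1(f),\qquad f\in A,$$
for mutually orthogonal homomorphisms $\alpha_i$ of $B_i$ and $\psi_1$ of $M_n(C[0,1])$, with $\rank\alpha_i(1)\le l_i(m+k_i-1)$.
\end{corollary}

\begin{proof}
Write $M_n=B_0\otimes M_{k_0}$, and let $p_{\mu\nu}$ be matrix units of $B_0$. They act canonically on $H_x([0,1))$. Define $\iota:I_{k_0}\to A$ by $\iota(f)=p_{11}\otimes f+(1-p_{11})\otimes f(1)$. For $t<1$, the $t$-eigenspace of $\phi\iota(\bt)(x)$ is $p_{11}H_x(t)$. So Lemma \ref{oneend} applies to $\phi\iota$ and gives $Q,\rho$. Put
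$$\alpha_0(p_{\mu\nu})=p_{\mu1}Qp_{1\nu},\qquad\rho^0(p_{\mu\nu}\otimes y)=p_{\mu1}\rho(y)p_{1\nu}.$$
With $g=(1-\gamma)^{1/3}$, we have $\alpha_0(p_{\mu\nu})=\phi(gp_{\mu1})Q\phi(gp_{1\nu})$ and
$$\rho^0(p_{\mu\nu}\otimes y)(1-\gamma(h))=\phi(gp_{\mu1})\big[\rho(y)\phi(gp_{11})\big]\phi(gp_{1\nu}).$$
Both are continuous in $x$. Also, $\rho^0_x$ is the canonical action of $M_n$ on $H_x([\eta,1))$, and $\alpha_0+\rho^0|_{B_0}$ is the canonical action of $B_0$ on $H_x([0,1))$. Construct $\alpha_1,\rho^1$ in the same way at the other end. The formulas and the verification in \ref{endproof} now apply, with $M_n$ in place of $M_k$ and the canonical actions of $f(0),f(1)$ in place of the two scalars.
\end{proof}

For the prime dimension drop algebras of Jiang and Su, $K_1(A)=0$, so only the spectral hypothesis remains. We now show that both constants of Theorem \ref{main} are optimal.

\begin{theorem}\label{sharp}
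Let $M$ be any positive integer.

(a) If $d\ge2$, there are a connected finite complex $X$ of dimension $d$ with $K^1(X)=0$, and a unital $\phi:I_k\to\End(H)$ with $\dim H_x(0)\ge N(k,d)-1$ and $\dim H_x(1)\ge M$ for all $x$, such that $\|\phi(\bt)-\psi(\bt)\|\ge\frac12$ for every decomposable $\psi$.

(b) There are a finite complex $X$ of dimension at most $d$ with $K^1(X)=0$, and a unital $\phi:I_k\to\End(H)$ with $\dim H_x(0),\dim H_x(1)\ge M$ for all $x$, such that every decomposable $\psi$ with $\|\phi(\bt)-\psi(\bt)\|<\frac12$ has $\rank Q_0,\rank Q_1\ge m+k-1$.
\end{theorem}

\begin{proof}
Suppose that $\psi$ is decomposable, that $\|h-\psi(\bt)\|<\frac12$, and that $h$ is a projection over a closed set $Y$. Over $Y$, no operator on the segment from $h$ to $\psi(\bt)$ has the eigenvalue $\frac12$. So the spectral subbundles of $h$ and $\psi(\bt)$ for $[0,\frac12)$ are isomorphic. The second is the sum of $Q_0$ and a bundle on which $\psi_1(M_k)$ acts unitally. Hence
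\begin{equation}\label{obs}
\ker h|_Y\cong Q_0|_Y\oplus L^{\oplus k}\quad\text{for some bundle $L$ over $Y$.}
\end{equation}
If $Y=S^{2m}$, $m\ge1$, and $\ker h|_Y$ has reduced class $\beta$, then $Q_0|_Y$ has nonzero reduced class, since $k$ does not divide $\beta$. In that case $\rank Q_0\ge m$ on $Y$, by \ref{facts}(d).

(b) Let $X=S^{2m}$, or a point if $m=0$. Take a bundle $W$ of large rank congruent to $m-1$ modulo $k$, with reduced class $\beta$ if $m\ge1$. Put $\phi(f)=f(\underline0)1_W\oplus f(\underline1)1_W$. By the above, $\rank Q_0\ge m$ and $\rank Q_0\equiv m-1\pmod k$. So $\rank Q_0\ge m+k-1$, and the same holds for $Q_1$ by symmetry.

(a) Let $Y=\C P^m$ and $Y_0=\C P^{\lfloor(d-1)/2\rfloor}\subset Y$. Let $\Lambda$ be the tautological line bundle, and put $\lambda=c_1(\Lambda)$. Choose a projection $p\in M_l(C(Y))$, $l\ge1$, with range isomorphic to $\Lambda^{\oplus m'}$. Let $X'$ be obtained from $(Y\times\{1\})\cup(Y_0\times[0,1])$ by collapsing $Y_0\times\{0\}$ to a point. Thus $X'$ is $Y$ with a cone attached along $Y_0$. Over $X'$ define
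$$\phi(f)(x,t)=f(\underline0)1_{m-1}\oplus\big(p(x)\otimes f(0)+(1-p(x))\otimes f(t)\big)\oplus f(\underline1)1_M.$$
At the vertex this is $f(\underline0)1_{m-1+kl}\oplus f(\underline1)1_M$. Attach a sphere $S^{2m}$ at the vertex. Extend $\phi$ over it by $f(\underline0)1_W\oplus f(\underline1)1_M$, where $W$ has rank $m-1+kl$ and reduced class $\beta$. The complex $X=X'\vee S^{2m}$ has dimension $d$. Since $X'$ is homotopy equivalent to a point or to $S^{2m}$, we have $K^1(X)=0$. At every point, $\dim H_x(0)\ge m-1+km'=N-1$.

Suppose that $\psi$ is decomposable and $\|h-\psi(\bt)\|<\frac12$. The sphere forces $\rank Q_0\ge m$. Over $Y$, \eqref{obs} reads
$$\C^{m-1}\oplus\Lambda^{\oplus km'}\cong Q_0|_Y\oplus L^{\oplus k}.$$
Comparing ranks, we get $\rank L<m'$. For $d=2$ this is absurd, since $m'=0$.

Let $d\ge3$. The bundle $Q_0|_{Y_0}$ extends over the cone, so it is trivial. As $K^0(Y_0)$ is torsion free, $L$ and $\Lambda^{\oplus m'}$ have the same reduced class over $Y_0$. If $d$ is odd or $d=4$, then $Y_0=\C P^{m'}$ and $c_{m'}(L|_{Y_0})=\lambda^{m'}\ne0$. If $d=2m\ge6$, then $m'=m$, and the reduced classes of $L$ and $\Lambda^{\oplus m}$ over $Y$ differ by a class pulled back from $Y/Y_0=S^{2m}$. By \ref{facts}(d), the total Chern class of $L$ is
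$$(1+\lambda)^m\big(1+a(m-1)!\,\lambda^m\big)$$
for some $a\in\Z$. So $c_m(L)=(1+a(m-1)!)\lambda^m$, which is nonzero because $(m-1)!\ge2$. In each case $c_{m'}(L)\ne0$, contradicting $\rank L<m'$.
\end{proof}

\section{Decomposition Theorem II}

When $K_1(\phi)\ne0$, the end point evaluations must be replaced by a homomorphism $\phi_0$ which carries this class. We first build a small homomorphism with a prescribed class, and then split it off from $\phi$. Put
$$q=\lfloor\sqrt d\rfloor,\qquad R=2kq+2m,\qquad B_\eta(t)=\{s\in[0,1]:|s-t|<\eta\}.$$

\begin{lemma}\label{model}
If $\xi\in K^1(X)$ and $k\xi=0$, there are a bundle $G$ of rank at most $R$ and a unital homomorphism $\sigma:I_k\to\End(G)$ with $[\sigma(\bu)]=\xi$.
\end{lemma}

\begin{proof}
By \ref{facts}(b),(c), $\xi$ is represented by a map $w_0:X\to U(n)$ with $\rank(w_0(x)-1)\le q$. By \ref{K1}, $w=w_0\oplus\overline{\det w_0}$ also represents $\xi$. It satisfies $\det w=1$ and $\rank(w(x)-1)\le q+1$.

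Apply Lemma \ref{log} to $w\otimes1_k$ to obtain $E,b,z$. For $0<t<1$, $z_x$ identifies $E_x(t)$ with $\ker(w(x)-e^{2\pi it})\otimes\C^k$. Let $\sigma_1(f)(x)$ act as $z_x^*(1\otimes f(t))z_x$ on this space, and as $f(\underline0)$, $f(\underline1)$ on $E_x(0)$, $E_x(1)$. Then $\sigma_1(g)=g(b)$ for $g\in C[0,1]$, and
$$\sigma_1(\bar g_1g_2y)=(zg_1(b))^*(1\otimes y)\,zg_2(b),\qquad g_1,g_2\in C_0(0,1),\ y\in M_k.$$
These are continuous in $x$, and such elements span $I_k$. So $\sigma_1:I_k\to\End(E)$ is a unital homomorphism.

Put $\alpha(g)=\sigma_1(ge_{11})$ for $g\in C_0(0,1)$. Factoring $g$ and using \ref{log}(b), we see that
$$g\mapsto\begin{pmatrix}\cos\theta\\ z\sin\theta\end{pmatrix}\alpha(g)\begin{pmatrix}\cos\theta& z^*\sin\theta\end{pmatrix},\qquad0\le\theta\le\frac\pi2,$$
has continuous entries. It is a homotopy of homomorphisms from $\alpha\oplus0$ to $0\oplus z\alpha z^*$. Taking $g(t)=e^{2\pi it}-1$, we obtain $[\sigma_1(\bu)]=[1+(w-1)\otimes e_{11}]=\xi$.

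It remains to lower the rank. Let $e^{2\pi it_1},\dots,e^{2\pi it_l}$, with $0<t_j<1$, be the eigenvalues of $w(x)$ other than $1$, counted with multiplicity. Since $\det w=1$ and $l\le q+1$, both $\sum t_j$ and $\sum(1-t_j)$ are integers not exceeding $q$. Hence the continuous functions
$$\tau_0=\operatorname{Tr}(1-b(x))=\dim E_x(0)+k\sum(1-t_j),\qquad\tau_1=\operatorname{Tr}b(x)=\dim E_x(1)+k\sum t_j$$
are integer valued, and we may assume that they are constant. We have $\tau_0+\tau_1=\rank E$ and $\dim E_x(i)\ge\tau_i-kq$. Lemma \ref{nested}, applied to $b$ and $1-b$, gives trivial subbundles $G_0,G_1\subset E$, with fibres in $E_x([0,\frac13))$ and $E_x((\frac23,1])$, such that $\rank G_i=\max(0,\tau_i-kq-m)$. Thus $G=E\ominus(G_0\oplus G_1)$ has rank at most $R$.

Let $\gamma_1:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. The homomorphism $f\mapsto\sigma_1(f\circ\gamma_1)$ is homotopic to $\sigma_1$, and acts on $G_0$, $G_1$ by $f(\underline0)$, $f(\underline1)$. Its restriction to $G$ is the required $\sigma$.
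\end{proof}

The next lemma uses a dilation of the kind familiar from Voiculescu's theorem.

\begin{lemma}\label{embed}
Let $\eta=\frac1{2n}$ with $n$ a positive integer. Let $\sigma:I_k\to\End(G)$ and $\phi:I_k\to\End(H)$ be unital homomorphisms with $\dim H_x(B_\eta(t))\ge k(\rank G+m)$ for all $x\in X$ and $t\in[0,1]$. There is an isometry $T:G\to H$ with
$$\|\phi(f)T-T\sigma(f)\|\le2\omega_f(2\eta),\qquad f\in I_k.$$
\end{lemma}

\begin{proof}
Put $t_l=l/n$ for $0\le l\le n$. The sets $J_l=B_\eta(t_l)$ are disjoint. Let $G_0=G_n=G$, and let $G_l=G\otimes\C^k$ for $0<l<n$. Let $\pi(f)$ act on $\widetilde G=\bigoplus_lG_l$ as $f(\underline0)$ on $G_0$, as $f(\underline1)$ on $G_n$, and as $1\otimes f(t_l)$ on the other $G_l$.

Choose continuous $g_l\ge0$ with $\sum g_l^2=1$ and $g_l(t)=0$ for $|t-t_l|\ge2\eta$. Define $T':G\to\widetilde G$ by its components
$$T'_l\zeta=\sigma(g_l)\zeta\quad(l=0,n),\qquad T'_l\zeta=\sum_\mu\sigma(g_le_{1\mu})\zeta\otimes e_\mu\quad(0<l<n).$$
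Since $(T'_l)^*T'_l=\sigma(g_l^2)$, $T'$ is an isometry. On the $t$-eigenspace of $\sigma(\bt)(x)$, the map $T'_l$ is $g_l(t)$ times an isometry, which is $M_k$-equivariant if $0<l<n$ and $g_l(t)\ne0$. So on this eigenspace $\pi(f)T'-T'\sigma(f)$ has norm at most
$$\Big(\sum_lg_l(t)^2\|f(t_l)-f(t)\|^2\Big)^{1/2}\le\omega_f(2\eta).$$
It maps different eigenspaces to orthogonal subspaces. Hence $\|\pi(f)T'-T'\sigma(f)\|\le\omega_f(2\eta)$.

Lemma \ref{nested} gives isometries $v_l:G\to H$ with ranges in $H_x(J_l)$ for $l=0,n$, and in $V_x(J_l)$ for $0<l<n$. For the latter, apply the lemma to $1-\phi(ge_{11})$ and the interval $[0,1)$, where $g$ is continuous, $0\le g\le1$, and $g$ is nonzero exactly on $J_l$. Define $T'':\widetilde G\to H$ as $v_l$ on $G_l$ for $l=0,n$, and by $\zeta\otimes e_\mu\mapsto e_{\mu1}v_l\zeta$ on the other $G_l$. This is continuous, because $e_{\mu1}$ acts on $H_x(J_l)$ as $\phi(\tilde ge_{\mu1})$ for any $\tilde g\in C_0(0,1)$ equal to $1$ on $J_l$. The spaces $H_x(J_l)$ are mutually orthogonal and invariant under $\phi$. So $T''$ is an isometry, and $\|\phi(f)T''-T''\pi(f)\|\le\omega_f(\eta)$. Take $T=T''T'$.
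\end{proof}

\begin{numb}\label{loring}
Loring \cite{L} proved that $I_k$ has stable relations. We use this in the following form. For each finite $F\subset I_k$ and $\varepsilon>0$ there are a finite $F'\subset I_k$ and $\delta>0$ with this property: if $\theta$ is a unital completely positive map from $I_k$ to any unital $C^*$-algebra, and $\|\theta(fg)-\theta(f)\theta(g)\|<\delta$ for $f,g\in F'$, then $\theta$ is within $\varepsilon$ on $F$ of a unital homomorphism.
\end{numb}

\begin{theorem}\label{second}
For each finite set $F\subset I_k$ and $\varepsilon>0$ there is $\eta>0$, independent of $d$, with the following property. Let $\dim X\le d$, and let $\phi:I_k\to\End(H)$ be a unital homomorphism with
$$\dim H_x(B_\eta(t))\ge k(R+m)\qquad(x\in X,\ t\in[0,1]).$$
Then there are an orthogonal splitting $H=P_0\oplus P_1$ and unital homomorphisms $\phi_0:I_k\to\End(P_0)$ and $\psi_1:M_k(C[0,1])\to\End(P_1)$ such that

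(1) $\|\phi(f)-\phi_0(f)-\psi_1(f)\|<\varepsilon$ for all $f\in F$;

(2) $\rank P_0\le2d+2k(\lfloor\sqrt d\rfloor+1)$.
\end{theorem}

\begin{proof}
We may assume that $\bt,\bu\in F$. Let $\eta_1$ be as in Theorem \ref{main} for $F$ and $\varepsilon/2$, and put $\varepsilon_1=\min(\varepsilon,\eta_1)/2$. Take $F',\delta$ from \ref{loring} for $F$ and $\varepsilon_1/2$. Choose $\eta=\frac1{2n}<\eta_1/2$ so small that $4\omega_f(2\eta)<\varepsilon_1/2$ for $f\in F$, and $4\omega_f(2\eta)^2<\delta$ for $f\in F'$.

Lemma \ref{model} gives $\sigma:I_k\to\End(G)$ with $\rank G\le R$ and $[\sigma(\bu)]=[\phi(\bu)]$. Let $T$ be as in Lemma \ref{embed}, and write $H=TG\oplus H'$. With respect to this splitting, the off-diagonal corners of $\phi(f)$ have norm at most $2\omega_f(2\eta)$, and the first diagonal corner is within $2\omega_f(2\eta)$ of $T\sigma(f)T^*$. So \ref{loring} applies to the compression of $\phi$ to $H'$. We obtain a unital homomorphism $\phi':I_k\to\End(H')$ with
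$$\|\phi(f)-T\sigma(f)T^*-\phi'(f)\|<\varepsilon_1,\qquad f\in F.$$

Taking $f=\bu$ shows that $K_1(\phi')=0$. Next take $f=\bt$, and note that $k(R+m)\ge R+N$. By Weyl's inequality, $T\sigma(\bt)T^*+\phi'(\bt)$ has at least $R+N$ eigenvalues in $[0,\eta_1)$ at each point. At least $N$ of them belong to $\phi'(\bt)$. The same holds for $(1-\eta_1,1]$. Thus Theorem \ref{main} applies to $\phi'$ and gives $Q_0,Q_1,P_1,\psi_1$. Put
$$\phi_0(f)=T\sigma(f)T^*+f(\underline0)Q_0+f(\underline1)Q_1,\qquad P_0=\phi_0(1).$$
Then (1) holds, and $\rank P_0\le R+2(m+k-1)\le2d+2k(q+1)$.
\end{proof}

\begin{remark}
The property $sdp(\eta,\delta)$ of \cite{G,JLW} says that $\dim H_x(B_\eta(t))\ge\delta\rank H$ for all $x$ and $t$. It implies the hypothesis of Theorem \ref{second} once $\rank H\ge k(R+m)/\delta$.
\end{remark}

In the remaining examples, $\Omega$ is a circle with a disk attached by a map of degree $k$, and $\Lambda_0$ is a line bundle over $\Omega$ such that $\tau=c_1(\Lambda_0)$ generates $H^2(\Omega;\Z)=\Z/k$. Since $\dim\Omega=2$ and $k\tau=0$, the bundle $\Lambda_0^{\oplus k}$ is trivial.

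\begin{theorem}\label{lower}
Let $d\ge3$, $\eta>0$ and $M>0$. There are a finite complex $X$ of dimension at most $d$ and a unital $\phi:I_k\to\End(H)$, with $\dim H_x(B_\eta(t))\ge M$ for all $x$ and $t$, such that the following holds. If $H=P_0\oplus P_1$, and $\phi_0:I_k\to\End(P_0)$ and $\psi_1:M_k(C[0,1])\to\End(P_1)$ are unital homomorphisms with $\|\phi(\bu)-\phi_0(\bu)-\psi_1(\bu)\|<2$, then
$$\rank P_0\ge\max\big\{\lfloor d/2\rfloor,\ k\lfloor\sqrt{d/3}\rfloor\big\}.$$
\end{theorem}

\begin{proof}
It suffices to give an example for each of the two bounds. The spectral condition can always be arranged by adding point evaluations on trivial bundles. This changes neither $[\phi(\bu)]$ nor the reduced class of $H$.

For the first bound, take $X=S^{2m}$ and start from $f\mapsto f(\underline0)1_H$, where $H$ has reduced class $\beta$. The class of $P_1$ is divisible by $k$. So $P_0$ has nonzero reduced class, and $\rank P_0\ge m$.

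For the second bound we use the natural maps
$$\hat c_i:K^1(X)\cong\widetilde K^0(SX)\xrightarrow{c_{i+1}}H^{2i+2}(SX;\Z)\cong H^{2i+1}(X;\Z).$$
They are additive, since cup products vanish on a suspension. For a line bundle $\Lambda$ over a finite complex $Y$, let $\langle\Lambda\rangle\in K^1(Y\times\T)$ be the class of the unitary which multiplies $\Lambda$ by the circle coordinate. If $\theta$ generates $H^1(\T;\Z)$, then
$$\hat c_i\langle\Lambda\rangle=\pm c_1(\Lambda)^i\theta,$$
with a sign depending only on $i$. Indeed, the corresponding class over $Y\times\T^2$ has total Chern class $(1+\lambda+v)/(1+\lambda)=1+v\sum_i(-\lambda)^i$, where $\lambda=c_1(\Lambda)$ and $v$ generates $H^2(\T^2;\Z)$.

Put $r=\lfloor\sqrt{d/3}\rfloor$, and fix a prime $p$ dividing $k$. Let $i_1<\dots<i_r$ be the first $r$ positive integers prime to $p$, so that $i_j\le2j-1$. The complex
$$X=\prod_{j=1}^r\big(\C P^{i_j-1}\times\Omega\times\T\big)$$
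has dimension $\sum(2i_j+1)\le2r^2+r\le d$. On the $j$th factor take the class $\langle\Lambda\otimes\Lambda_0\rangle-\langle\Lambda\rangle$, where $\Lambda$ is the tautological bundle. Let $\xi\in K^1(X)$ be the sum of the pullbacks of these classes. Then $k\xi=0$. Writing $\lambda_j,\tau_j,\theta_j$ for the pullbacks of $c_1(\Lambda),\tau,\theta$ from the $j$th factor, we have
$$\hat c_i(\xi)=\pm i\sum_{j=1}^r\lambda_j^{i-1}\tau_j\theta_j.$$
Since $\theta_j^2=0$ and $\lambda_j^{i_j}=0$, only one term survives in the product
\begin{equation}\label{cup}
\hat c_{i_1}(\xi)\cdots\hat c_{i_r}(\xi)=\pm\prod_{j=1}^ri_j\lambda_j^{i_j-1}\tau_j\theta_j.
\end{equation}
By the K\"unneth formula, this class is nonzero modulo $p$.

Use Lemma \ref{model} to choose $\phi$ with $[\phi(\bu)]=\xi$. Then $[\phi_0(\bu)]=\xi$ as well. Suppose that $\rank P_0<kr$. Each $\phi_0(\bt)(x)$ then has fewer than $r$ distinct eigenvalues in $(0,1)$. Fix distinct $s_1,\dots,s_r\in(0,1)$. The open sets
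$$U_j=\{x\in X:s_j\text{ is not an eigenvalue of }\phi_0(\bt)(x)\}$$
cover $X$. Extend $\phi_0(\bu)$ by the identity to a map $X\to U(n)$. On $U_j$ its spectrum misses $e^{2\pi is_j}$, so it is null-homotopic there. The classes $\hat c_i(\xi)$ are pulled back along this map, so they vanish on each $U_j$. A product of $r$ such classes is zero, contradicting \eqref{cup}.
\end{proof}

\begin{numb}
Finally, in Theorem \ref{second} it is not enough to have many eigenvalues near the end points, already for $d=3$. Since $\Lambda_0^{\oplus k}$ is trivial, there is a unital homomorphism $\rho:M_k\to M_k(C(\Omega))$ with $\rho(e_{11})\cong\Lambda_0$. Define $\sigma:I_k\to M_k(C(S\Omega))$ on the unreduced suspension by $\sigma(f)(x,t)=\rho_x(f(t))$. Under Bott periodicity, $[\sigma(\bu)]$ corresponds to $[\Lambda_0]-1\ne0$.

Let $X$ be a chain of $n$ copies of $S\Omega$, the pole $t=1$ of each copy being glued to the pole $t=0$ of the next. On the $l$th copy put
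$$\phi(f)=f(1)^{\oplus(l-1)}\oplus\sigma(f)\oplus f(0)^{\oplus(n-l)}\oplus f(\underline0)1_M\oplus f(\underline1)1_M,$$
where $M$ is arbitrary. Suppose that $\phi_0\oplus\psi_1$ is within $\frac1{10}$ of $\phi$ on $\{\bt,\bu\}$. We claim that $\rank\phi_0(1)\ge kn$.

Fix one copy of $S\Omega$ and apply Weyl's inequality. Outside the connected band $\Omega\times[\frac14,\frac34]$, the operator $\phi_0(\bt)\oplus\psi_1(\bt)$ does not have the eigenvalue $\frac12$. Over the band it has exactly $k$ eigenvalues in $(\frac18,\frac78)$, and none at $\frac18$ or $\frac78$. The number of these belonging to $\phi_0(\bt)$ is constant on the band, and is $0$ or $k$. If it were $0$, then $\phi_0(\bu)$ would miss the eigenvalue $-1$ on the whole copy, contrary to $[\sigma(\bu)]\ne0$. So it is $k$.

It follows that $\psi_1(\bt)$ has the eigenvalue $\frac12$ nowhere on $X$, and the number of its eigenvalues above $\frac12$ is constant. For $\phi_0(\bt)\oplus\psi_1(\bt)$, this number increases by $kn$ from one end of the chain to the other. This proves the claim. As $n$ is arbitrary, no bound on $\rank\phi_0(1)$ follows from the end point hypothesis alone.
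\end{numb}

\begin{thebibliography}{GJL}
\small
\bibitem[DL]{DL} M. Dadarlat and T. A. Loring, Classifying $C^*$-algebras via ordered, mod-$p$ $K$-theory, Math. Ann. 305 (1996), 601--616.
\bibitem[E]{E} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.
\bibitem[G]{G} G. Gong, On the classification of simple inductive limit $C^*$-algebras, I: The reduction theorem, Doc. Math. 7 (2002), 255--461.
\bibitem[GJL]{GJL} G. Gong, C. Jiang and L. Li, A classification of inductive limit $C^*$-algebras with ideal property, arXiv:1607.07581.
\bibitem[HP]{HP} I. Hirshberg and N. C. Phillips, Obstructions to homomorphisms between homogeneous $C^*$-algebras, arXiv:2607.13222.
\bibitem[Hu]{Hu} D. Husemoller, \emph{Fibre Bundles}, 3rd ed., Springer, 1994.
\bibitem[JLW]{JLW} C. Jiang, L. Li and K. Wang, On the decomposition theorems for $C^*$-algebras, arXiv:1905.12447.
\bibitem[L]{L} T. A. Loring, Stable relations II: Corona semiprojectivity and dimension-drop $C^*$-algebras, Pacific J. Math. 172 (1996), 461--475.
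\bibitem[MP]{MP} R. B. Melrose and P. Piazza, Families of Dirac operators, boundaries and the $b$-calculus, J. Differential Geom. 46 (1997), 99--180.
\bibitem[Ph]{Ph} N. C. Phillips, Recursive subhomogeneous algebras, Trans. Amer. Math. Soc. 359 (2007), 4595--4623.
\bibitem[Pr]{Pr} M. Prokhorova, Spectral sections, arXiv:2008.04672.
\bibitem[SE]{SE} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology Operations}, Ann. of Math. Studies 50, Princeton University Press, 1962.
\bibitem[T]{T} A. S. Toms, Comparison theory and smooth minimal $C^*$-dynamics, Comm. Math. Phys. 289 (2009), 401--433.
\end{thebibliography}

\end{document}
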